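\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{examples}[theorem]{Examples}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\grad}{grad}

\begin{document}
\title{Hypersurfaces of Enneper type with constant mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A hypersurface of a space form is of Enneper type if it meets each member of a one-parameter family of spheres at a constant angle. In this article we classify those that have constant mean curvature and dimension at least three. If the angles are not right, then either the spheres are parallel and the sections are isoparametric, or the hypersurface is a cone or cylinder over a catenoid or over a surface with planar lines of curvature. If the angles are right, the hypersurface is a minimal cone or is invariant under a one-parameter group of rotations or translations. As an application, the known nonrotational free boundary annuli with spherical lines of curvature have no counterparts in higher dimensions.
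\end{abstract}

\maketitle

\noindent\emph{2020 Mathematics Subject Classification:} 53C42, 53B25, 53A40.\vspace{1ex}

\noindent\emph{Key words and phrases:} {\small\em hypersurface of Enneper type, constant mean curvature, Lie sphere geometry, isoparametric hypersurface.}

\section{Introduction}

In \cite{ct}, Chion and Tojeiro carried over to higher dimensions the classical notion of a surface with a family of spherical lines of curvature. Their \emph{hypersurfaces of Enneper type} have a foliation of codimension one and meet a sphere at a constant angle along each leaf. They described those for which the angle is right as Ribaucour partial tubes over curves, and reduced the generic case to that in which the spheres are hyperplanes.

Surfaces of Enneper type owe much of their importance to the theory of constant mean curvature. The minimal ones were determined by Dobriner \cite{do}. Abresch \cite{ab} and Walter \cite{wa} made the simplest of Wente's counterexamples \cite{we1} to the Hopf conjecture explicit by looking for them in this class, which Wente then studied in \cite{we2}. More recently, the same class provided the nonrotational free boundary minimal annuli in the ball of Fern\'andez, Hauswirth and Mira \cite{fhm}, and the embedded nonrotational free boundary annuli of constant mean curvature of Cerezo, Fern\'andez and Mira \cite{cfm1,cfm2}. This leads to the question of which hypersurfaces of constant mean curvature the construction produces in dimension $n\geq 3$.

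In this paper we answer that question for every $n\geq 3$, every space form and every value of the mean curvature (Theorem \ref{main}). The result is local, and nothing is assumed on the shape of the leaves or on the position of the spheres. In Euclidean space it reads as follows, leaving aside hyperplanes, round spheres and round cylinders. If the spheres meet the hypersurface orthogonally, then it is a minimal cone or is invariant under a one-parameter group of rotations or translations. Otherwise there are two possibilities. Either the leaves are isoparametric hypersurfaces of concentric hyperspheres or parallel hyperplanes, or the hypersurface is a cone or cylinder over a catenoid or over a surface with planar lines of curvature. As a consequence, the annuli just mentioned have no higher dimensional counterparts of Enneper type (Corollary \ref{annuli}).

The examples with isoparametric leaves are well known; see Hsiang \cite{hs} and, for recent work, Lai and Wei \cite{lw}. There the isoparametric condition is imposed in order to obtain an ordinary differential equation, whereas here it is a conclusion. The closest rigidity results we know are those of do Carmo and Dajczer \cite{dcd} and of Jagy \cite{ja}, which concern hypersurfaces foliated by round spheres.

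Our first step is to show that the leaves of a hypersurface of Enneper type are images of a single leaf under Lie sphere transformations, which solve a linear ordinary differential equation (Theorem \ref{param}). For surfaces this is due to Blaschke \cite{bl}, and we adapt the treatment of Cho, Pember and Szewieczek \cite{cps}. The mean curvature equation then becomes a rational identity between functions on a leaf and functions of the parameter of the foliation. We prove that each denominator in this identity either separates variables or has a movable complex zero (Lemma \ref{sep}), a differential form of Rosenlicht's theorem on units \cite{ro}. In the spirit of the Kovalevskaya--Painlev\'e test, we then list the zeros that the equation allows (Lemma \ref{zeros}). They force the data to be polynomial, and the signature of the Lie quadric rules out the unwanted polynomial solutions (Proposition \ref{key}).

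\section{Hypersurfaces in Lie sphere geometry}

This section fixes notation. We refer to \cite{ce} for details.

Choose nonzero $p,q\in\R^{n+2,2}$ with $\ip pp=-1$, $\ip pq=0$ and $\ip qq=-c$. The space form $\Q_c^{n+1}$ is a connected component of
$$\{F\in\R^{n+2,2}:\ip FF=\ip Fp=0,\ \ip Fq=1\}.$$
By a \emph{sphere} we mean any complete umbilical hypersurface of $\Q_c^{n+1}$. It is given by an equation $\ip FS=0$, where $S\perp p$ is a unit spacelike vector. Its unit normal is $S-\ip SqF$, and it is totally geodesic if and only if $\ip Sq=0$.

If $z\perp p$ is not a multiple of $q$, then the Hessian of the function $\ip Fz$ on $\Q_c^{n+1}$ is a multiple of the metric. Its regular level sets are \emph{parallel spheres}, namely those with $S\in\spa\{z,q\}$. If $z_1,z_2\in\{p,q\}^\perp$ are independent, then
\begin{equation}\label{rot}
F\mapsto\ip F{z_2}z_1-\ip F{z_1}z_2
\end{equation}
is a Killing field, which we call a \emph{rotation field}. In $\R^{n+1}$ it generates either the rotations about an affine subspace of codimension two or a group of translations.

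A \emph{Legendre map} is a smooth map $\Pi$ into the manifold of totally null planes such that $\ip{du}w=0$ for all sections $u,w$ of $\Pi$. Let $f\colon M^n\to\Q_c^{n+1}$ be a hypersurface with unit normal $N$ and shape operator $A$, and set $T=N-p$, so that $\ip Tp=1$ and $\ip Tq=0$. Then $\Pi_f=\spa\{f,T\}$ is a Legendre map, and
\begin{equation}\label{leg}
\Pi_f^\perp=\Pi_f\oplus f_*TM,\qquad X(aT+bf)\equiv f_*(bX-aAX)\mod\Pi_f
\end{equation}
for all functions $a,b$ and tangent vectors $X$.

\section{Hypersurfaces of Enneper type}

We say that $f\colon M^n\to\Q_c^{n+1}$ is \emph{of Enneper type} if $M^n$ has a smooth foliation of codimension one, whose tangent distribution is invariant under $A$, such that $f$ maps each leaf into a sphere. Locally $M^n=L^{n-1}\times I$, where $0\in I$, the leaves are the slices $L\times\{s\}$, and $\partial_s=\rho e$ with $e$ a unit vector field normal to them. Thus $Ae=\mu e$ for some function $\mu$. Unlike in \cite{ct}, the principal curvature $\mu$ need not be simple. A prime denotes differentiation with respect to $s$.

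The leaves are \emph{round} at a point if $A|_{TL}$ is a multiple of the identity there. Suppose that they are nowhere round, and let $S$ represent a sphere containing a leaf. Then $\ip SN=\cos\vartheta$ is constant along the leaf, since $TL$ is invariant under $A$. If $\sin\vartheta=0$, then $N=\pm(S-\ip Sqf)$ and the leaf is round. Hence $l=(S-\cos\vartheta\,p)/\sin\vartheta$ is defined, and it is a unit vector orthogonal to $\Pi_f$ along the leaf. By \eqref{leg}, after a choice of sign,
\begin{equation}\label{l}
l=f_*e+\alpha f+\beta T,\qquad\alpha=\ip lq,\quad\beta=\ip lp.
\end{equation}
Differentiating along the leaf gives
\begin{equation}\label{nablae}
\nabla_Xe=\beta AX-\alpha X\quad\text{for all }X\in TL.
\end{equation}
This determines $\alpha$ and $\beta$, so $l=l(s)$ is unique and smooth. The sphere meets $f$ orthogonally if and only if $\beta=0$, and is totally geodesic if and only if $\alpha=0$.

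Given any smooth curve $l$ of unit spacelike vectors, let $R(s)\in O(n+2,2)$ solve
$$R'v=\ip{Rv}l\,l'-\ip{Rv}{l'}\,l,\qquad R(0)=\mathrm{Id}.$$
Then $R(s)l(0)=l(s)$. With $\alpha=\ip lq$ and $\beta=\ip lp$, define curves in $\V=l(0)^\perp\cong\R^{n+1,2}$ by
$$P=R^{-1}(p-\beta l),\qquad Q=R^{-1}(q-\alpha l),\qquad U=-R^{-1}l'.$$
For $Z,v\in\V$ write $Z_v=\ip Zv$. Then $P_v=\ip{Rv}p$, $Q_v=\ip{Rv}q$ and
\begin{equation}\label{PQ}
(Rv)'=U_v\,l,\qquad P'=\beta U,\qquad Q'=\alpha U,\qquad\ip PP=-1-\beta^2.
\end{equation}
Given a basis $u,w$ of a plane in $\V$, we call $Z_u,Z_w$ the \emph{components} of $Z$ and put $[Y,Z]=Y_uZ_w-Y_wZ_u$.

\begin{theorem}\label{param}
Let $l$ be a smooth curve of unit spacelike vectors and let $\Pi=\spa\{u,w\}\subset\V$ be a Legendre map on $L^{n-1}$. Then
\begin{equation}\label{f}
f=[P,Q]^{-1}R(P_uw-P_wu)
\end{equation}
is a hypersurface of Enneper type on the subset of $L\times I$ where it is defined and regular.

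Conversely, every hypersurface of Enneper type with nowhere round leaves is locally of this form.
\end{theorem}

\begin{proof}
By \eqref{PQ} the map $R\Pi$ is Legendre, and \eqref{f} is its only section with $\ip fp=0$ and $\ip fq=1$. Hence $\Pi_f=R\Pi\perp l$, so \eqref{l} holds for some unit vector field $e$. Differentiating $\ip lf=\ip lT=0$ along $L$ shows that $TL=e^\perp$ is invariant under $A$. The leaf lies in the sphere $\ip F{l+\beta p}=0$.

For the converse, \eqref{l} gives $f'\equiv\rho l$ and $T'\equiv-\rho\mu l$ modulo $\Pi_f$, and therefore
\begin{equation}\label{lprime}
\ip{l'}f=-\rho,\qquad\ip{l'}T=\rho\mu.
\end{equation}
For $v=f$ and $v=T$ it follows that $(R^{-1}v)'=R^{-1}(v'+\ip v{l'}l)\in R^{-1}\Pi_f$. Thus $\Pi=R^{-1}\Pi_f$ does not depend on $s$.
\end{proof}

From now on $f$ is as in the converse, so $\Pi$ is the restriction of $\Pi_f$ to the leaf $s=0$. After shrinking $L$, the operator $A|_{TL}$ has on this leaf $g\geq2$ distinct eigenvalues $k_i$, with eigendistributions $E_i$ of constant ranks $m_i$. Let $K_i$ be a section of $\Pi$ spanning the line of $T+k_if$, and abbreviate $Z_i=\ip Z{K_i}$.

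\begin{proposition}\label{curv}
The functions $P_i$, $[P,Q]$ and $[U,P]$ never vanish. The distributions $E_i$ are the eigendistributions of $A|_{TL}$ on every leaf, and
\begin{equation}\label{k}
k_i=\frac{Q_i}{P_i},\qquad\mu=\frac{[U,Q]}{[U,P]},\qquad\rho=\frac{[P,U]}{[P,Q]}.
\end{equation}
\end{proposition}

\begin{proof}
For $v\in\Pi$ we have $Rv=P_vT+Q_vf$, so $[P,Q]\neq0$. If $X\in E_i$, then $X(RK_i)\in\Pi_f$. By \eqref{leg} this gives $P_i\neq0$ and the formula for $k_i$. By \eqref{lprime} we have $U_v=\rho(Q_v-\mu P_v)$, which gives the remaining assertions.
\end{proof}

\begin{lemma}\label{leaf}
The following assertions hold.
\begin{itemize}
\item[(a)] The planes $\Pi(x)$, for $x$ in any open subset of $L$, span $\V$.
\item[(b)] If $X\in E_i$, then $XK_i\in\Pi$. If also $m_i\geq2$, then $XK_i$ is a multiple of $K_i$.
\item[(c)] Let $\Sigma_i\subset\V$ be the orthogonal complement of $K_i$ and all its first derivatives. Then $\Sigma_i$ is spanned by $\Pi$ and by first and second derivatives of sections of $\Pi$ along $E_i$.
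\end{itemize}
\end{lemma}

\begin{proof}
A vector $z\in\V$ orthogonal to all those planes is also orthogonal to $f_*TL$, so it lies in each of them. If $z\neq0$, then \eqref{leg} applied to the constant section $z$ shows that the leaf is round. This proves (a). Part (b) follows from \eqref{leg} and from the Codazzi equation, which gives $Xk_i=0$ when $m_i\geq2$.

By \eqref{leg}, the vectors $K_i$ and $YK_i$, with $Y\perp E_i$, span a space $\Lambda$ of dimension $n-m_i$. Let $w$ be a section of $\Pi$ independent of $K_i$, and let $X$ be a nonvanishing section of $E_i$. Then $\Pi\oplus f_*E_i$ is spanned by $\Pi$ and the derivatives of $w$ along $E_i$, and it is orthogonal to $\Lambda$. Also $\ip{K_i}{XXw}=-\ip{XK_i}{Xw}=0$, and for a section $Y$ of $E_j$, $j\neq i$,
$$\ip{YK_i}{XXw}=-\ip{YXK_i+[X,Y]K_i}{Xw}=0,$$
because both terms in the first entry lie in $\Pi\oplus f_*E_i^\perp$. Since $\ip{XXw}w=-\|Xw\|^2\neq0$, the space $\Pi\oplus f_*E_i\oplus\R XXw$ has dimension $m_i+3$, and so it equals $\Lambda^\perp$. Finally $\Sigma_i\subset\Lambda^\perp$, so every vector of $\Sigma_i$ is a combination of the stated vectors. This is the sense of (c), and the only one in which we use it.
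\end{proof}

\section{A separation lemma}

In this section $L$ is a connected real analytic manifold, and finitely many smooth functions on an interval $I$ are given.

The differential polynomial relations over $\C$ that these functions satisfy on a subinterval form a radical differential ideal, which grows as the subinterval shrinks. By the Ritt--Raudenbush theorem \cite{ka}, such ideals satisfy the ascending chain condition. After shrinking $I$, we may thus assume that a relation holding on some subinterval holds on $I$. The given functions and their derivatives then generate an integral domain over $\C$. Let $\cA$ be its field of fractions. Its only constants are the complex numbers.

Let $\cB$ be the field of fractions of the ring of complex valued analytic functions on $L$. Since $\C$ is algebraically closed, $\cR=\cA\otimes_\C\cB$ is a domain. The elements of its field of fractions $\cK$ are functions on open dense subsets of $L\times I$, and $\partial_s$ and the analytic vector fields $X$ on $L$ act on $\cK$ as derivations.

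Let $\nu\colon\cK^*\to\mathbb Z$ be a surjective valuation whose ring $\cO$ is stable under all these derivations, and let $\m$ be its maximal ideal. A derivation $\delta$ is \emph{tangent} if $\delta\m\subset\m$, and \emph{transversal} otherwise. In the first case $\nu(\delta\varphi)\geq\nu(\varphi)$ for all $\varphi$. In the second,
$$\nu(\delta\varphi)=\nu(\varphi)-1\quad\text{whenever }\nu(\varphi)\neq0.$$
We call $\nu$ a \emph{place} if it vanishes on $\cA^*$ and $\cB^*$, and both $\partial_s$ and some $X$ are transversal. One may think of a place as a complex hypersurface of $L\times I$ that is not defined by a condition on $x$ alone or on $s$ alone.

\begin{lemma}\label{sep}
If $\varphi\in\cK^*$ and $X\varphi/\varphi\notin\cB$, then there is a place with $\nu(\varphi)\neq0$ at which $X$ is transversal. In particular, if $\nu(\varphi)=0$ at every place, then $\varphi$ is locally a function of $s$ times a function of $x$.
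\end{lemma}

\begin{proof}
Choose a finitely generated subfield $\cA_1\subset\cA$ over $\C$ such that $\varphi$ is a quotient of elements of $\cA_1\otimes\cB$, and a smooth projective variety $Y$ with function field $\cA_1$. Then $\varphi$ is a rational function on the smooth projective $\cB$-variety $Y_\cB$, all of whose local rings are stable under $X$. Since $X\varphi/\varphi\notin\cB$, it has a pole along a prime divisor, with local ring $\cO_1$ and uniformizer $\epsilon$. Write $\varphi=\epsilon^k\chi$ with $\chi$ a unit. From $X\varphi/\varphi=kX\epsilon/\epsilon+X\chi/\chi$ we see that $k\neq0$ and that $X\epsilon$ is a unit. As $X$ annihilates $\cA_1$, the elements of $\cA_1^*$ must then be units. Hence $\cO_1$ is a localization of $\cA_1\otimes\cB$.

The ring $\widetilde\cR=\cA\otimes_{\cA_1}\cO_1$ is a localization of $\cR$ and is free over $\cO_1$, so $\epsilon$ is not a unit in it. Let $\mathfrak p$ be a prime of $\widetilde\cR$ that is minimal over $\epsilon$, and set $\cO=\widetilde\cR_{\mathfrak p}$. Now $\widetilde\cR$ is the union of the normal Noetherian domains $\cA_2\otimes_{\cA_1}\cO_1$, with $\cA_2\supset\cA_1$ finitely generated, and it is free over each of them. By going-down, $\mathfrak p$ meets each in a prime minimal over $\epsilon$, hence of height one. The corresponding localization is a discrete valuation ring stable under $X$. Since $X\epsilon$ is a unit, $\epsilon$ is a uniformizer of it. Therefore $\cO$ is a discrete valuation ring with uniformizer $\epsilon$. Being a localization of $\cR$, it is stable under all our derivations and contains $\cA$ and $\cB$. Moreover $\nu(\varphi)=k$, and $X$ is transversal.

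Suppose that $\partial_s$ is tangent. Take a nonzero element $\sum a_j\otimes b_j$ of $\cR\cap\m$ with the fewest terms and $a_1=1$. Its derivative lies in $\m$ and is shorter, so it vanishes. The $b_j$ being independent, all $a_j$ are constant. The element thus lies in $\cB^*$, a contradiction.

For the last assertion, note that all mixed derivatives of $\log\varphi$ vanish.
\end{proof}

At a place with residue field $\mathbf k=\cO/\m$ we have the \emph{Taylor expansion}
$$\cO\to\mathbf k[[\sigma]],\qquad\varphi\mapsto\sum_{j\geq0}(\partial_s^j\varphi\bmod\m)\,\frac{\sigma^j}{j!}.$$
It is a ring homomorphism that takes $\partial_s$ to $d/d\sigma$ and $\cB$ into $\mathbf k$. Since $\partial_s$ is transversal, the order of the expansion of $\varphi$ is $\nu(\varphi)$.

\section{The case of constant mean curvature}

We first describe the hypersurfaces that appear in the classification.

\begin{examples}\label{ex}
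(1) A hypersurface tangent to a rotation field \eqref{rot} meets the totally geodesic spheres with $S\in\spa\{z_1,z_2\}$ orthogonally. It is therefore of Enneper type where the field does not vanish.

(2) Let $f_0$ be a hypersurface of an umbilical submanifold $\Q_{\tilde c}^{m+1}\subset\Q_c^{n+1}$, $m<n$. The geodesics leaving $f_0$ orthogonally to $\Q_{\tilde c}^{m+1}$ form the \emph{generalized cone} over $f_0$, which is a cylinder if $c=\tilde c=0$. Its shape operator vanishes on the rulings, and is a multiple of that of $f_0$ on their orthogonal complement. So the cone is minimal if $f_0$ is, and a cylinder has constant mean curvature if $f_0$ does.

If $m=n-1$, the cone meets the spheres parallel to $\Q^n_{\tilde c}$ orthogonally, so it is of Enneper type. For any $m$, if $f_0$ is of Enneper type with totally geodesic spheres, then so is the cone. This applies to surfaces with a family of \emph{planar} lines of curvature, that is, lines contained in totally geodesic surfaces. It also applies to \emph{catenoids}, the minimal rotation hypersurfaces of \cite{dcd}, foliated by their orbits.

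(3) Take a family of parallel isoparametric hypersurfaces of a sphere, and move it to the parallel spheres along normal geodesics. A curve in the resulting two-parameter family of submanifolds sweeps out a hypersurface of Enneper type. Constancy of its mean curvature is an ordinary differential equation for the curve. Umbilical hypersurfaces of the sphere give the rotation hypersurfaces of \cite{dcd}.
\end{examples}

We leave aside the hypersurfaces with at most two distinct principal curvatures, all constant. These are the umbilical hypersurfaces and the standard products, and we call them \emph{trivial}.

\begin{theorem}\label{main}
Let $f\colon M^n\to\Q_c^{n+1}$, $n\geq3$, be a connected nontrivial hypersurface of Enneper type with constant mean curvature $H$. Then each point of an open dense subset of $M^n$ has a neighborhood on which one of the following holds.
\begin{itemize}
\item[(i)] The spheres meet $f$ orthogonally. Either they are totally geodesic and $f$ is tangent to a rotation field, or $H=\mu=0$ and $f$ is the generalized cone over a leaf.
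\item[(ii)] The leaves are isoparametric hypersurfaces of parallel spheres.
\item[(iii)] The spheres are totally geodesic, and $f$ is a generalized cone over a catenoid or over a surface with planar lines of curvature. The leaves are the cones over the orbits or over those lines. Moreover $H=0$, unless $c=0$ and $f$ is a cylinder over a surface of constant mean curvature in $\R^3$.
\end{itemize}
Conversely, the hypersurfaces in {\rm(i)}, {\rm(ii)} and {\rm(iii)} are of Enneper type, as described in Examples \ref{ex}.
\end{theorem}

The proof occupies the rest of this section. It suffices to find, inside any open set, a smaller one on which (i), (ii) or (iii) holds. Since $H$ is constant, $f$ is real analytic, and so it is not trivial on any open set.

Suppose first that the leaves are round on an open set. There $f$ has a principal curvature $k$ of multiplicity $n-1$, and $\mu=nH-(n-1)k$ is a function of it. On a smaller open set $k\neq0$ and $k\neq\mu$. By Theorem 4.2 of \cite{dcd}, these conditions imply that $f$ is a rotation hypersurface. The leaves are its orbits, so (ii) holds.

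We may thus use the notation of Section 3. The leaf $L$ is analytic, being a transversal intersection with a sphere. Apply Section 4 to $\alpha$, $\beta$ and the coordinates of $P$, $Q$ and $U$, moving the origin of $I$ into the smaller interval. The fields $\cA$ and $\cB$ are now fixed, and we shrink $L\times I$ further only to avoid zeros and poles of finitely many of their elements or of elements of $\cK$. By \eqref{k}, the mean curvature equation is
\begin{equation}\label{cmc}
\cL(Q)=nH,\qquad\text{where}\quad\cL(Z)=\sum_im_i\frac{Z_i}{P_i}+\frac{[U,Z]}{[U,P]}.
\end{equation}
Note that $\cL(Z)$ is linear in the two components of $Z$, and that $\cL(P)=n$.

\subsection{The orthogonal case}

\begin{proposition}\label{orth}
If $\beta=0$, then {\rm(i)} holds.
\end{proposition}

\begin{proof}
Here $P$ is constant. If $\alpha=0$, so is $Q$. Then the $k_i$, and hence $\mu$, do not depend on $s$, which gives $(T+\mu f)'=0$. It follows that $T+\mu f$ is everywhere orthogonal to every value $z$ of $l$, that is, $\ip Nz=-\mu\ip fz$. Since $l'\neq0$, there are two independent values $z_1,z_2$, and the field \eqref{rot} is tangent to $f$.

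Now let $\alpha\neq0$. Choose the frame $u=f$, $w=T+\bar kf$ at $s=0$, where $\bar k=\sum m_ik_i/(n-1)$. Then $P_u=0$, $P_w=1$ and $K_i=w+\kappa_iu$ with $\sum m_i\kappa_i=0$. Equation \eqref{cmc} becomes $n(Q_w-H)=Q_uQ_w'/Q_u'$, and therefore
$$Q_w=H+CQ_u^n,\qquad\mu=H-(n-1)CQ_u^n,\qquad C\in\cB.$$

Suppose that $C\neq0$. If $X\in E_i$, then $XK_i\in\Pi$ is orthogonal to $P$, so $XK_i=\lambda u$ with $\lambda\in\cB$. Pairing with $Q$ gives
$$(nCQ_u^{n-1}+\kappa_i)XQ_u+(XC)Q_u^n+(X\kappa_i-\lambda)Q_u=0.$$
Consider a place with $d=\nu(Q_u)\geq1$ and $X$ transversal. The first term has order $d-1$ or $nd-1$, while the other two, if nonzero, have orders $nd$ and $d$. Since $n\geq3$, these orders are distinct, which is impossible. By Lemma \ref{sep}, and because $Q_u=1$ at $s=0$, the function $Q_u$ depends only on $s$. It is not constant, so the displayed equation shows that $C$ is constant. Thus $P$ and all $Q(s)$ have components independent of $x$. By Lemma \ref{leaf}(a) they lie in one plane. As $\ip PQ=0$ and $\ip PP=-1$, the vectors $Q(s)$ are proportional. Then $(H+CQ_u^n)/Q_u$ is constant, a contradiction.

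Hence $C=0$, so $\mu=H$ and $(T+Hf)'=0$. With $z=l(0)$ and $\varphi=\ip fz$ we obtain $\ip Nz=-H\varphi$, whose derivative is $(A-H)\grad\varphi=0$. The tensor $A-H$ is traceless and divergence free, and $\mathrm{Hess}\,\varphi$ differs from $\ip NzA$ by a multiple of the identity. Taking the divergence therefore gives $\ip Nz\|A-H\|^2=0$. So $\ip Nz=0$, and $H=0$ because $e(\varphi)=1$ at $s=0$. The gradient of $\ip Fz$ is then tangent to $f$, which means that $f$ is the generalized cone over the leaf $s=0$.
\end{proof}

\subsection{The movable zeros}

From now on $\beta\neq0$, so $U$ can be replaced by $P'$ in $\cL$. Put
$$r=\alpha/\beta,\qquad h=n(H-r),\qquad G=Q-rP=R^{-1}(q-rp).$$
Then
\begin{equation}\label{G}
\cL(G)=h,\qquad G'=-r'P,\qquad\ip GG=-c-r^2,\qquad\ip GP=r.
\end{equation}
Call an index $i$ \emph{exceptional} if $G_i$ vanishes identically. There is at most one such index, since $[P,G]\neq0$, and we label it $0$. If it exists, then $r$ and $G$ are constant by \eqref{G}, and $k_0=r$.

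\begin{lemma}\label{perp}
Let $\nu$ be a place at which the sections of $E_i$ are tangent, and let $Z\in\V\otimes\cA$. If both components of $Z$ lie in $\m$ and $G_i\in\m^2$, then $\ip ZG=0$.
\end{lemma}

\begin{proof}
Lemma \ref{leaf}(c) is a statement of linear algebra over $\cB$, so it remains true over the residue field. Modulo $\m$, the vector $G$ is orthogonal to $K_i$ and its derivatives, so it lies in $\Sigma_i$. Also modulo $\m$, the vector $Z$ is orthogonal to $\Pi$ and to all its derivatives along $E_i$, hence to $\Sigma_i$. Thus $\ip ZG\in\m\cap\cA=0$.
\end{proof}

\begin{lemma}\label{zeros}
Let $\nu$ be a place at which some $P_j$ has positive order. Then there is an index $i$ for which one of the following holds.
\begin{itemize}
\item[(A)] The index $i$ is not exceptional, $m_i=1$ and $\nu(P_i)=2$. For all $j\neq i$, we have $\nu(P_j)=1$ and the sections of $E_j$ are tangent.
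\item[(B)] The index $i$ is exceptional, and $\nu(P_j)=0$ for all $j\neq i$.
\end{itemize}
If {\rm(A)} occurs and there is an exceptional index, then $r=0$.
\end{lemma}

\begin{proof}
By Taylor expansion, regard $P$ and $G$ as $\mathbf k$-linear maps $\Pi\otimes\mathbf k\to\mathbf k[[\sigma]]$. The first is injective, since $[P',P]\neq0$. Choose a basis $u,w$ such that $P_w$ and $P_u$ have orders $a<b$. If some $K_i$ is proportional to $u$, set $m=m_i$, and otherwise set $m=0$. The hypothesis says that $a\geq1$ or $m\geq1$.

Let $\lambda=a/(b-a)$. Then
$$\frac{[P',G]}{[P',P]}=(1+\lambda+O(\sigma))\frac{G_w}{P_w}-(\lambda+O(\sigma))\frac{G_u}{P_u}.$$
If $K_j$ is not proportional to $u$, then $G_j/P_j=(1+O(\sigma))G_w/P_w+O(\sigma)G_u/P_u$. Hence
\begin{equation}\label{exp}
h=(n-m+\lambda+O(\sigma))\frac{G_w}{P_w}+(m-\lambda+O(\sigma))\frac{G_u}{P_u}.
\end{equation}

Suppose first that $G_u(0)\neq0$. The coefficient of $\sigma^{-b}$ in \eqref{exp} gives $m=\lambda$, so both $m$ and $a$ are positive. Let $K_i$ be proportional to $u$. If $X\in E_j$ and $j\neq i$, then $XK_j\in\Pi$ gives $\nu(XP_j)\geq a=\nu(P_j)>0$, so $X$ is tangent. Therefore some $X\in E_i$ is transversal, and $\nu(XP_i)=b-1$. Thus $XK_i\in\Pi$ is not a multiple of $K_i$. This implies $b-1=a$, and also $m_i=1$ by Lemma \ref{leaf}(b). From $m=\lambda$ we get $a=1$, which proves (A). If there is an exceptional index, Lemma \ref{perp} applied to it with $Z=P$ gives $r=0$.

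Suppose now that $G_u(0)=0$. Since $G'=-r'P$, the order of $G_u$ is at least $b+1$, and the last term of \eqref{exp} is $O(\sigma)$. If also $G_w(0)=0$, the same holds for the other term, so $h\in\m\cap\cA=0$. Then $r=H$, so $G_u$ and $G_w$ are constant, hence zero, contradicting $[P,G]\neq0$. Thus $G_w(0)\neq0$. Now \eqref{exp} forces $a=0$, so $m\geq1$, and it shows that both components of
$$Z=(n-m)G-hP$$
lie in $\m$.

Let $K_i$ be proportional to $u$. Then $G_i\in\m^2$, while $G_j$ and $P_j$ are units for $j\neq i$. For $X\in E_i$ we have $XK_i\in\Pi$ and $\ip G{XK_i}=XG_i\in\m$, so $XK_i\in\cB K_i$. Hence $XP_i\in\cB P_i$, and $X$ is tangent. Lemma \ref{perp} gives $\ip ZG=0$, which by \eqref{G} reads
$$mr^2-nHr-(n-m)c=0.$$
So $r$ is constant, and $G_i\in\m\cap\cB=0$. This proves (B).
\end{proof}

Call an index $i$ \emph{movable} if (A) holds for it at some place. We shall use the following form of $\cL$. Suppose that $u,w$ is a frame of $\Pi$ with $K_i=u-\theta_iw$ and $P_u=tP_w$ for some $t\in\cA$. Since $[P',P]\neq0$, we can take $t$ as the parameter on $I$. A direct computation then gives
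\begin{equation}\label{Lt}
P_w\,\cL(Z)=nZ_w+(Z_u-tZ_w)\Big(\sum_i\frac{m_i}{t-\theta_i}-\frac{P_w'}{P_w}\Big).
\end{equation}

\begin{proposition}\label{key}
If two indices are not exceptional, then no index is movable.
\end{proposition}

\begin{proof}
Assume that the index $1$ is movable and that the index $2$ is not exceptional.

\emph{Step 1: $P$ is a multiple of a polynomial curve.} Let $\zeta=P_1/P_2$. We apply Lemmas \ref{sep} and \ref{zeros}. If $X\in E_j$ with $j\neq1,2$, then $\nu(\zeta)=0$ at every place where $X$ is transversal, so $X\zeta\in\cB\zeta$. If $X\in E_1$, the same argument applies to $P_1/P_2^2$, and gives $2X\zeta/\zeta-XP_1/P_1\in\cB$. As $XP_1\in\cB P_1+\cB P_2$, we get $X\zeta\in\cB+\cB\zeta$. By symmetry, $X\zeta\in\cB\zeta+\cB\zeta^2$ for $X\in E_2$.

The functions $\zeta(\cdot,s)$ thus solve a single Riccati system on $L$, so their cross ratios are constant. Therefore $\zeta$ is a M\"obius transform, with coefficients in $\cB$, of $t=\zeta(x_0,\cdot)\in\cA$, for a fixed $x_0\in L$. In other words, $P_u=tP_w$ in some frame $u,w$. After a constant change of frame and the corresponding M\"obius change of $t$, we may assume that $w$ is not proportional to any $K_i$ and that $Q_w-HP_w\neq0$. Take $t$ as the parameter and normalize $K_i=u-\theta_iw$, so that $P_i=(t-\theta_i)P_w$.

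Let $J$ be the set of movable indices, and let $i$ be nonexceptional. If $X\theta_i\neq0$, Lemma \ref{sep} gives a place with $\nu(t-\theta_i)>0$ and $X$ transversal, at which (A) must hold with index $i$. Hence $\theta_i$ is constant if $i\notin J$, and is constant along all $E_j$, $j\neq i$, if $i\in J$. In the latter case $\theta_i$ is not constant along $E_i$, because $t-\theta_i$ has order one at some place.

By Lemma \ref{zeros}, the function $P_w/\prod_{i\in J}(t-\theta_i)$ has order zero at every place. After rescaling the frame, it is a function $a(t)$. By Lemma \ref{leaf}(a) we then have $P=a(t)\Gamma(t)$, where $\Gamma\colon\R\to\V$ is a polynomial curve with
\begin{equation}\label{Gamma}
\ip{\Gamma(y)}w=\prod_{i\in J}(y-\theta_i),\qquad\ip{\Gamma(y)}u=y\prod_{i\in J}(y-\theta_i).
\end{equation}

\emph{Step 2: the span of $\Gamma$.} Let $i\in J$. By \eqref{Gamma} and its first derivatives along $L$, the vector $\Gamma(\theta_i)$ is orthogonal to $\Pi$ and to $f_*E_j$ for $j\neq i$, but not to $f_*E_i$. So it is a spacelike vector in $\Pi\oplus f_*E_i$. If $J$ contained an index $j\neq1$, we would have $\ip{\Gamma(\theta_1)}{\Gamma(\theta_j)}=0$ with $\theta_1,\theta_j$ independent functions. The polynomial $\ip{\Gamma(y)}{\Gamma(y')}$ would then vanish identically, which is absurd. Thus $J=\{1\}$.

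The values of $\Gamma$ now span a three-dimensional space $W$, and any three of them are independent. Since $W$ contains the spacelike vector $\Gamma(\theta_1)$ and the timelike vector $P$, its radical $W\cap W^\perp$ has dimension at most one.

For $j\neq1$, the functions in \eqref{Gamma} are constant along $E_j$. By Lemma \ref{leaf}(c), it follows that $\Gamma(\theta_1(x))\perp\Sigma_j(x)$ for all $x$. A constant vector orthogonal to $K_j$ lies in every $\Sigma_j(x)$. Hence
\begin{equation}\label{rad}
z\in\V,\quad\ip z{K_j}\equiv0\ \text{ for some }j\neq1\quad\Longrightarrow\quad z\perp W.
\end{equation}
In particular, $\Gamma(\theta_j)\in W\cap W^\perp$ whenever $\theta_j$ is constant. We conclude that
\begin{equation}\label{rad2}
W\cap W^\perp=\R\,\Gamma(\theta_2),
\end{equation}
and that no $\theta_j$ other than $\theta_2$ is constant. So the only indices are $1$, $2$ and possibly $0$.

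Let $X\in E_1$ satisfy $X\theta_1=1$, and let $Y\in E_2$. The sections $XK_1$ and $YK_2$ of $\Pi$ are determined by their inner products with $\Gamma(y)$, and \eqref{Gamma} gives
\begin{equation}\label{dK}
XK_1=-2w,\qquad YK_2=0.
\end{equation}
Thus the values of $K_1$ span $\V$. As $\ip{\Gamma(y)}{K_1}=(y-\theta_1)^2$, a vector $z$ lies in $W$ whenever $\ip z{K_1}$ is a polynomial of degree at most two in $\theta_1$. For the last two steps, put
$$\Omega=\frac{m_2}{t-\theta_2}-\frac{a'}a\in\cA.$$

\emph{Step 3: the case with an exceptional index.} Here $r=0$ by Lemma \ref{zeros}. The vector $G$ is constant, $G_u=\theta_0G_w$, and $G\perp W$ by \eqref{rad}. Equation \eqref{Lt} gives
$$nHa\,(t-\theta_1)=(n-m_0-t\Omega)G_w+\Omega G_u.$$
If $H=0$, then $\theta_0=t-(n-m_0)/\Omega$ does not depend on $x$, contrary to Step 2. If $H\neq0$, then as $x$ varies the left hand side spans a two-dimensional space of functions of $t$. The functions $n-m_0-t\Omega$ and $\Omega$ must be a basis of it, so $G_w$ and $G_u$ are affine functions of $\theta_1$. Hence $G_1$ has degree at most two in $\theta_1$, and $G\in W\cap W^\perp$. By \eqref{rad2} we get $G_2=0$, a contradiction.

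\emph{Step 4: the case without an exceptional index.} Here $m_2=n-2$. The curve $Z=Q-HP$ satisfies $\cL(Z)=0$, $Z'=(r-H)P'$ and $Z_w\neq0$. By \eqref{Lt}, we have $\Omega\neq0$ and
$$Z_u=\tau Z_w,\qquad\text{where}\quad\tau=t-n/\Omega\in\cA.$$
If $\tau=\theta_2$, then $Z_2=0$. Since $P_2=a(t-\theta_1)(t-\theta_2)$ depends on $t$, differentiation gives $r=H$, and so $G_2=Z_2=0$. Hence $\tau\neq\theta_2$.

Pair \eqref{dK} with $Z$ and use $Z_i=(\tau-\theta_i)Z_w$. This shows that $\psi=Z_w/(\tau-\theta_1)$ is constant along $E_1$ and $E_2$. Therefore $Z=\psi(t)\Gamma(\tau)$. Pairing $Z'=(r-H)P'$ with $K_1$ yields
$$\big(\psi(\tau-y)^2\big)'=(r-H)\big(a(t-y)^2\big)'\quad\text{for all }y\in\R.$$
At $y=\tau$ the left hand side vanishes, so
$$0=(r-H)\Big(\frac{a'}a+\frac2{t-\tau}\Big)=(r-H)(n-2)\Big(\frac1{t-\theta_2}-\frac1{t-\tau}\Big).$$
Since $n\geq3$, we obtain $r=H$. Then $Z=G$ is constant, and so are $\tau$ and $\psi$. From $\Omega=n/(t-\tau)$ we see that $a$ is a constant multiple of $(t-\theta_2)^{n-2}(t-\tau)^{-n}$. By \eqref{G},
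$$H=\ip GP=\psi\,a(t)\ip{\Gamma(\tau)}{\Gamma(t)}.$$
This is an identity between rational functions of $t$, and the right hand side vanishes at $t=\theta_2$. Hence both sides are zero and $\Gamma(\tau)\in W\cap W^\perp$, contradicting \eqref{rad2}.
\end{proof}

\subsection{The general case}

The next two lemmas recognize the hypersurfaces in (ii) and (iii).

\begin{lemma}\label{iso}
Suppose that in some frame of $\Pi$ the $K_i$ have constant coefficients and the components of $P$ and $G$ depend only on $s$. Then {\rm(ii)} holds.
\end{lemma}

\begin{proof}
By \eqref{k}, the functions $k_i$, $\mu$ and $\rho$ depend only on $s$. By \eqref{lprime}, the vector $l'+\rho q-\rho\mu p$ is orthogonal to $\Pi_f$ along the whole leaf, so it is a multiple of $l$ by Lemma \ref{leaf}(a). Thus $\spa\{l,p,q\}$ is constant, and the spheres are parallel. Each leaf is isoparametric in its sphere, because the $k_i$ and the angle $\vartheta$ are constant along it.
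\end{proof}

\begin{lemma}\label{cone}
Suppose that the only indices are $0$ and $1$, that $r=0$, and that $m_1=1$ or $H=0$. Then {\rm(iii)} holds.
\end{lemma}

\begin{proof}
Here $k_0=0$. As $f$ is nontrivial, we may assume that $0$, $k_1$ and $\mu$ are distinct, so $E_0$ is the relative nullity distribution. For $\xi\in E_0$, let $C_\xi X=-(\nabla_X\xi)_{E_0^\perp}$ be its splitting tensor. We use three standard facts from Chapter 7 of \cite{dt}. First, $\nabla_\xi A=AC_\xi$ on $E_0^\perp$. Second, $\nabla_\xi C_\xi=C_\xi^2+cI$ along a geodesic with unit velocity $\xi\in E_0$. Third, if every $C_\xi$ is a multiple of the identity, then $f$ is locally the generalized cone over its restriction to a leaf of $E_0^\perp$, and it is a cylinder if $c=0$ and all $C_\xi$ vanish.

By \eqref{nablae}, $\ip{C_\xi X}e=0$ for $X\in E_1$. Since $AC_\xi=\nabla_\xi A$ is symmetric, $C_\xi$ acts as $c_1=\xi(k_1)/k_1$ on $E_1$ and as $c_2=\xi(\mu)/\mu$ on $e$. If $H=0$, then $c_1=c_2$.

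If $H\neq0$, then $m_1=1$ and $k_1c_1+\mu c_2=0$. Differentiating along a geodesic, with $\xi(c_i)=c_i^2+c$, gives $2c_1c_2=c$. A second differentiation gives $c(c_1+c_2)=0$. If $c\neq0$, then $c_2=-c_1\neq0$ and $k_1=\mu$, which was excluded. Hence $c=0$ and $c_1=c_2=0$.

So $f$ is a generalized cone, and a Euclidean cylinder if $H\neq0$. Its base has principal curvatures $k_1$ and $\mu$. If $m_1\geq2$, the base is a catenoid by \cite{dcd}. The spheres are totally geodesic because $\alpha=0$, and they contain the rulings. They therefore cut the umbilical submanifold containing the base in totally geodesic hypersurfaces. If $m_1=1$, this says that the lines of curvature tangent to $E_1$ are planar.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{orth}, we may assume that $\beta\neq0$. Suppose that some index is movable. By Proposition \ref{key}, and since $g\geq2$, there is exactly one other index, and it is exceptional. Lemmas \ref{zeros} and \ref{cone} then give (iii).

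Suppose now that no index is movable. By Lemmas \ref{sep} and \ref{zeros}, each nonexceptional $K_i$ can be rescaled so that $P_i$ depends only on $s$. A section of $\Pi$ is determined by its inner products with the vectors $P(s)$, so for these indices
\begin{equation}\label{dupin}
XK_i=0\quad\text{for all }X\in E_i.
\end{equation}

We claim that there is a frame in which the components of $P$ depend only on $s$ and all the $K_i$, suitably scaled, have constant coefficients.

If two indices are not exceptional, the corresponding $K_i$ form a frame with these properties, except possibly for $K_0$. After a constant change of frame we are in the setting of \eqref{Lt}, with $P_w=a(t)$ and with $\theta_j$ constant for $j\neq0$. If there is an exceptional index, then $h$ is constant and
$$\frac{h\,a}{G_w}=n-m_0-t\Omega+\theta_0\Omega,\qquad\text{where}\quad\Omega=\sum_{j\neq0}\frac{m_j}{t-\theta_j}-\frac{a'}a.$$
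If $\theta_0$ were not constant, then $\Omega$ and $n-m_0-t\Omega$ would be constant multiples of $a$, so $1/a$ would be an affine function of $t$. The sum $\Omega+a'/a$ would have at most one pole, whereas it has at least two. This proves the claim in this case.

If the only indices are $0$ and $1$, take $K_0=T+rf$, which is constant along $E_0$. Then $\zeta=P_0/P_1$ is constant along $E_0$, and $\cL(G)=h$ reads
$$\frac{G_1}{P_1}\Big(m_1+1+\frac{P_1'}{P_1}\,\frac\zeta{\zeta'}\Big)=h.$$
We have $P_1'\neq0$, since otherwise $\mu=k_1$ and $f$ is trivial. By \eqref{dupin}, $G_1$ is constant along $E_1$, and hence so is $\zeta'/\zeta$. Thus $\zeta'/\zeta$ depends only on $s$, and the claim follows on rescaling $K_0$.

Fix such a frame. The coefficients of the linear form $\cL$ then depend only on $s$.

Assume first that there is no exceptional index. For $X\in E_i$, let $Z$ be the linear form on $\Pi$ with components $XG_u$ and $XG_w$. It does not depend on $s$, by \eqref{G}, and it satisfies $\cL(Z)=0$ and $Z_i=0$. Suppose that $Z\neq0$. The kernel of $\cL$ is a line containing both $Z$ and $G-(H-r)P$, so $G_i=(H-r)P_i$. In particular $r\neq H$, and differentiation gives $P_i'=0$. Hence $[P',Z]=0$, and
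$$\sum_{j\neq i}m_jZ_j/P_j=0.$$
But the functions $P_j/Z_j$, $j\neq i$, are nonconstant in $s$, and they differ from each other by nonzero multiples of the constant $P_i$. Their reciprocals are therefore linearly independent, a contradiction. So the components of $G$ depend only on $s$, and Lemma \ref{iso} gives (ii).

Assume finally that there is an exceptional index. Let $W\subset\V$ be the plane of vectors with constant components, which is spanned by the $P(s)$. For each index $j$, choose $0\neq z_j\in W$ orthogonal to $K_j$. Then $G-\gamma z_0\perp\Pi$ for some $\gamma\in\cB$. If $\gamma$ is constant, Lemma \ref{iso} gives (ii). Otherwise the equation $h=\gamma\cL(z_0)$ shows that $h=0$, that is, $r=H$.

For $j\neq0$, the function $\gamma$ is constant along $E_j$ by \eqref{dupin}. Hence $G-\gamma(x)z_0$ is orthogonal to $\Sigma_j(x)$, which contains $z_j$. Since $\gamma$ is not constant,
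$$\ip G{z_j}=\ip{z_0}{z_j}=0\quad\text{for all }j\neq0.$$
If $g\geq3$, then $z_0\perp W$, so $z_0$ is null and orthogonal to $P(0)$. Use a unit multiple of $P(0)$ and the vector $z_0$ in the roles of $p$ and $q$ in $\V$. Then $\Pi$ is the Legendre map of a hypersurface of $\R^n$ with $g$ distinct constant principal curvatures. This is impossible, because by the theorem of Levi-Civita and Segre such a hypersurface has at most two (see \cite{cr}). So $g=2$.

Write $P=\lambda_0z_0+\lambda_1z_1$. The function $\lambda_0$ is not constant, since $P_1'\neq0$. As $H=r=\ip GP=\lambda_0\ip G{z_0}$, it follows that $H=r=0$. Lemma \ref{cone} now gives (iii).
\end{proof}

\section{Hypersurfaces with compact leaves}

The annuli of \cite{fhm} and \cite{cfm1} are foliated by closed spherical lines of curvature, two of which lie on the boundary of the ball. We end by determining the hypersurfaces with the corresponding property. As in \cite{ct}, we now take $\mu$ to be simple. The interval $I$ may contain its end points.

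\begin{corollary}\label{annuli}
Let $f\colon L^{n-1}\times I\to\R^{n+1}$, $n\geq3$, be a hypersurface of Enneper type with constant mean curvature and compact connected leaves $L\times\{s\}$, such that $\mu$ is simple. If two leaves lie in the same hypersphere, then all leaves are isoparametric hypersurfaces of concentric hyperspheres. If, in addition, some leaf is an embedded topological sphere, then $f$ is a rotation hypersurface.
\end{corollary}

\begin{proof}
Since $\mu$ is simple, the foliation is analytic. If the leaves are round on an open set, they are round everywhere. Then $f$ is a rotation hypersurface, and the leaves lie in hyperspheres centered at a point of the axis. This covers the case in which $f$ is trivial.

Otherwise, apply Theorem \ref{main} on an open set where the leaves are not round. Case (iii) cannot occur, because a compact analytic hypersurface of a hyperplane is not ruled on any open set.

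In the first alternative of (i), the leaves are totally geodesic in $M^n$ by \eqref{nablae}, and by analyticity this holds everywhere. They then lie in hyperplanes, and the Codazzi equation shows that the $k_i$ do not depend on $s$. A leaf that also lies in a hypersphere is round, so all leaves are round, a contradiction.

In the second alternative of (i), the field $e$ spans the kernel of $A$, so it is everywhere tangent to the rulings of a cone or cylinder. The leaves are then similar to each other, and distinct leaves lie in distinct parallel spheres. One of the two given leaves thus lies in two different spheres. It is round, and we reach the same contradiction.

Hence (ii) holds on an open set, and so everywhere by analyticity. The spheres are not hyperplanes, since compact isoparametric hypersurfaces of $\R^n$ are round. Finally, by M\"unzner's theorem (see \cite{cr}), a compact embedded isoparametric hypersurface of a sphere with $g$ distinct principal curvatures has total $\mathbb Z_2$-Betti number $2g$. If one leaf is an embedded topological sphere, then so are the nearby leaves, and these are therefore round.
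\end{proof}

\begin{thebibliography}{99}

\bibitem{ab} U. Abresch, \emph{Constant mean curvature tori in terms of elliptic functions}, J. Reine Angew. Math. 374 (1987), 169--192.

\bibitem{bl} W. Blaschke, \emph{Vorlesungen \"uber Differentialgeometrie III}, Springer, 1929.

\bibitem{ce} T. Cecil, \emph{Lie Sphere Geometry}, 2nd ed., Springer, 2008.

\bibitem{cr} T. Cecil and P. Ryan, \emph{Geometry of Hypersurfaces}, Springer, 2015.

\bibitem{cfm1} A. Cerezo, I. Fern\'andez and P. Mira, \emph{Annular solutions to the partitioning problem in a ball}, arXiv:2212.07986.

\bibitem{cfm2} A. Cerezo, I. Fern\'andez and P. Mira, \emph{Free boundary CMC annuli in spherical and hyperbolic balls}, arXiv:2403.04595.

\bibitem{ct} S. Chion and R. Tojeiro, \emph{Ribaucour partial tubes and hypersurfaces of Enneper type}, arXiv:2105.13842.

\bibitem{cps} J. Cho, M. Pember and G. Szewieczek, \emph{Constrained elastic curves and surfaces with spherical curvature lines}, arXiv:2104.11058.

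\bibitem{dt} M. Dajczer and R. Tojeiro, \emph{Submanifold Theory: Beyond an Introduction}, Springer, 2019.

\bibitem{dcd} M. do Carmo and M. Dajczer, \emph{Rotation hypersurfaces in spaces of constant curvature}, Trans. Amer. Math. Soc. 277 (1983), 685--709.

\bibitem{do} H. Dobriner, \emph{Die Minimalfl\"achen mit einem System sph\"arischer Kr\"ummungslinien}, Acta Math. 10 (1887), 145--152.

\bibitem{fhm} I. Fern\'andez, L. Hauswirth and P. Mira, \emph{Free boundary minimal annuli immersed in the unit ball}, arXiv:2208.14998.

\bibitem{hs} W.-Y. Hsiang, \emph{Generalized rotational hypersurfaces of constant mean curvature in the Euclidean spaces I}, J. Differential Geom. 17 (1982), 337--356.

\bibitem{ja} W. Jagy, \emph{Sphere-foliated constant mean curvature submanifolds}, Rocky Mountain J. Math. 28 (1998), 983--1015.

\bibitem{ka} I. Kaplansky, \emph{An Introduction to Differential Algebra}, Hermann, 1957.

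\bibitem{lw} J. Lai and G. Wei, \emph{Minimal hypersurfaces in spheres generated by isoparametric foliations}, arXiv:2603.03676.

\bibitem{ro} M. Rosenlicht, \emph{Toroidal algebraic groups}, Proc. Amer. Math. Soc. 12 (1961), 984--988.

\bibitem{wa} R. Walter, \emph{Explicit examples to the $H$-problem of Heinz Hopf}, Geom. Dedicata 23 (1987), 187--213.

\bibitem{we1} H. Wente, \emph{Counterexample to a conjecture of H. Hopf}, Pacific J. Math. 121 (1986), 193--243.

\bibitem{we2} H. Wente, \emph{Constant mean curvature immersions of Enneper type}, Mem. Amer. Math. Soc. 100 (1992), no. 478.

\end{thebibliography}
\end{document}
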